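# Base change in Real Johnson–Wilson theory for all Eilenberg–MacLane spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kitchloo, Lorman and Wilson obtained $ER(n)^*(Z)$ from $E(n)^*(Z)$ by base change for half of the Eilenberg–MacLane spaces and for several covers of $BO$. We prove a more general formula, which allows a nontrivial involution on $E(n)^*(Z)$ and needs no auxiliary space. At every height it applies to the remaining Eilenberg–MacLane spaces, to $BU(k)$, $BU$, $BSU$, $BU\langle6\rangle$ and $BO\langle8\rangle$, and to products of these.

## 1. Introduction

Everything is localized at 2, and $n\ge1$.

### Previous results

Let $\mathbb E(n)$ be the Real Johnson–Wilson $C_2$-spectrum and $ER(n)$ its homotopy fixed points. Kitchloo, Lorman and Wilson [KLW1, Theorems 1.3 and 2.10], building on [KW], proved that
$$ER(n)^*(Z)\cong ER(n)^*\otimes_{\hat E(n)^*}\hat E(n)^*(Z)\tag{1}$$
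when $Z$ belongs to a "Landweber flat real pair" $(Y,Z)$. The hat denotes a regrading. Their examples are
$$K(\mathbb Z,2m+1),\quad K(\mathbb Z/2^q,2m),\quad K(\mathbb Z/2,m),\quad BO,\quad BSO,\quad BSpin,\quad \widetilde{BSpin},$$
where $\widetilde{BSpin}$ is the fibre of $p_1\colon BSpin\to K(\mathbb Z,4)$. They prove (1) for $BO\langle8\rangle$ when $n\le2$ (see also [LO]) and leave $n>2$ open [KLW1, Remark 5.6].

Formula (1) does not extend to the other Eilenberg–MacLane spaces [KLW1, Remark 5.4]. The best results I know beyond it are these.

* Lorman [Lo] computed $ER(n)^*(\mathbb{CP}^\infty)$ for all $n$. See [BC] for related work on Lubin–Tate theory.
* For $n=2$, Kitchloo, Lorman and Wilson treated $B\mathbb Z/2^q$ [KLW2], and products of copies of $\mathbb{CP}^\infty$ and $BU(k)$ [KLW3].

The computation for all Eilenberg–MacLane spaces and all $n$ is stated as a long-term goal in [KLW2]. Lorman [Lo] also lists $BU(k)$ and its connective covers as goals.

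### Notation

All $C_2$-spectra are Borel. Let $\gamma$ generate $C_2$, let $\sigma$ be the sign representation, and put $\rho=1+\sigma$. Write $X_V=[S^V,X]^{C_2}$ and $X^e_V=[S^V,X]$, with restriction $\operatorname{res}$ and transfer $\operatorname{tr}$ between them.

Let $a$ be the Euler class, of degree $-\sigma$. Let $w$ be the nonequivariant unit of degree $1-\sigma$, so $\gamma w=-w$, and put $u=w^2$. We identify $\pi_{2k}X$ with $X^e_{k\rho}$ and write $\tau$ for the action of $\gamma$ on the latter. Thus $\tau$ is $(-1)^k$ times the usual action on $\pi_{2k}X$. If $M=\pi_*X$ is even, then $X^e_\star=M[w^{\pm1}]$. Put
$$\hat H^0(M)=M^\tau/(1+\tau)M,\qquad \hat H^1(M)=\ker(1+\tau)/(1-\tau)M.$$
When $2M=0$ these agree and are written $\hat H(M)$.

Let $M\mathbb R$ be Real bordism. By [HK], $M\mathbb R_{*\rho}=MU_{2*}$. Put
$$R_\star=M\mathbb R_\star[v_n^{-1}],\qquad L=R_{*\rho}=MU_*[v_n^{-1}],\qquad I_k=(2,v_1,\dots,v_{k-1}),\quad I_0=0.$$
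A sequence is *regular* on a module if each term acts injectively modulo the earlier ones.

An *$n$-periodic module* is an $M\mathbb R$-module up to homotopy on which $v_n$ acts as an equivalence. A *Real theory* is an $n$-periodic module $\mathbb E$ whose underlying coefficients $E^*$ are even and Landweber exact, and for which $\mathbb E^{*\rho}\to E^{2*}$ is onto. Examples are $\mathbb E(n)$, its 2-completion, and the Lubin–Tate spectrum $E_n$ [HS]. Spaces have trivial action unless stated otherwise.

For an evenly graded $L$-module $M$ with an $L$-linear involution $\tau$, define
$$\mathcal B(M)=\big((R_\star\otimes_LM^\tau)\oplus M[w^{\pm1}]\big)/\sim .$$
Write $\mathrm t(y)$ for an element $y$ of the second summand. The relations are
$$\mathrm t(\gamma y)=\mathrm t(y),\qquad r\otimes(m+\tau m)=\mathrm t(\operatorname{res}(r)m),\qquad \operatorname{tr}(\ell)\otimes m'=\mathrm t(\ell m')$$
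for $r\in R_\star$, $m\in M$, $m'\in M^\tau$ and $\ell\in L[w^{\pm1}]$. This is base change in the sense of the box product of Mackey functors.

If $\tau=1$, the third relation eliminates $\mathrm t$. The other two then hold automatically, because $\operatorname{tr}(1)=2$. So in that case $\mathcal B(M)=R_\star\otimes_LM$.

### New results

**Theorem A.** *Let $X$ be an $n$-periodic module. Put $M=\pi_{2*}X$ and $T=\hat H^0(M)$. Assume:*

* (H1) *$\pi_*X$ is even and $\hat H^1(M)=0$;*
* (H2) *$v_1,\dots,v_{n-1}$ is regular on $T$;*
* (H3) *$X_{*\rho}\to T$ is onto.*

*Then:*

1. *Restriction is an isomorphism $X_{*\rho}\cong M^\tau$.*
2. *Its inverse and the transfer induce isomorphisms $\mathcal B(M)\cong X_\star$ and $aR_\star\otimes_LT\cong aX_\star$.*
3. *For $s\ge1$ let $k(s)$ be the least $k$ with $s<2^{k+1}-1$. For $t\in\mathbb Z$ let $\nu(t)=\min(n,\operatorname{ord}_2t)$. Then*
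$$a^sX_\star/a^{s+1}X_\star\cong\bigoplus_{t:\ \nu(t)\ge k(s)}\big(I_{\nu(t)+1}T/I_{k(s)}T\big)\,a^su^t .$$

**Theorem B.** *Let $\mathbb E$ be a Real theory. Let $Z$ be a finite product of spaces from the following table.*

| Space | Self-map $g$ |
|---|---|
| $K(\mathbb Z/2^q,m)$, for $m\ge1$ and $1\le q\le\infty$ | $(-1)^m$ |
| $K(\mathbb Z,m+1)$, for $m\ge1$ | $(-1)^m$ |
| $BO$, $BSO$, $BSpin$, $\widetilde{BSpin}$, $BO\langle8\rangle$ | identity |
| $BU(k)$, $BU$, $BSU$, $BU\langle6\rangle$ | conjugation |

*If a factor $K(\mathbb Z,j)$ with $j\ge3$ occurs, assume that $\mathbb E$ is 2-complete. Then $F(Z_+,\mathbb E)$ satisfies (H1)–(H3), and $\tau=g^*$ on $E^*(Z)$. In particular*
$$\mathbb E^\star(Z)\cong\mathcal B\big(E^*(Z)\big).$$

For $\mathbb E=\mathbb E(n)$, the integer-graded part is $ER(n)^*(Z)$. The 2-completion convention is the one used in [KLW1]. No completion at $I_n$ is needed.

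A circle factor only adds a shifted copy of the cohomology. So Theorem B determines $ER(n)^*(K(A,m))$ from $E(n)$-cohomology for **every finitely generated abelian group $A$ and all $m,n\ge1$**.

For Lubin–Tate theory, the previously missing Eilenberg–MacLane spaces have a closed answer.

**Theorem C.** *Let $EO=E_n^{hC_2}$. Let $m\le n$ be odd, let $q$ be finite, and put $e=\binom nm$. As $EO^*$-modules,*
$$EO^*(K(\mathbb Z/2^q,m))\cong (EO^*)^{\oplus 2^e}\oplus(E_n^*)^{\oplus(2^{qe}-2^e)/2},$$
$$EO^*(K(\mathbb Z,m+1))\cong (EO^*)^{\oplus 2^{\binom{n-1}m}}\oplus\prod_{\mathbb N}E_n^* .$$

### Comparison with (1)

Theorem A for $X=\mathbb E(n)$ gives $\mathbb E(n)_\star=R_\star\otimes_LE(n)_*$. So when $\tau=1$, the conclusion for a space $Z$ reads
$$\mathbb E(n)^\star(Z)\cong\mathbb E(n)^\star\otimes_{E(n)^*}E(n)^*(Z).$$
Let $y$ be the invertible class used in [KLW1] to define $\hat z=zy^k$ for $|z|=2k$. The map $r\otimes z\mapsto ry^{-k}\otimes\hat z$ identifies the integer-graded part of this formula with (1). It is an isomorphism of algebras, for the products of [KLW4], because the inverse of restriction is multiplicative. Hence **(1) holds for $BO\langle8\rangle$ at every height**.

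Theorem A also contains the general theorem of [KLW1]. There $E(n)^*(Z)$ is even and Landweber flat, and condition (i) of their Definition 2.9 makes restriction onto. Thus $\tau=1$ and $T=E(n)^*(Z)/2$, and (H1)–(H3) hold. By Theorem A(1), their factorization condition (ii) is automatic, and their lift does not depend on $Y$.

The comparison of spectral sequences in §2 extends the method of [KW, KLW1]. The use of norm classes and transfers goes back to [Lo]. The passage from Morava K-theory in §3 is in the spirit of [RWY].

## 2. Proof of Theorem A

The cofibre sequence $C_{2+}\to S^0\to S^\sigma$ gives an exact couple
$$X_{V+\sigma}\xrightarrow{a}X_V\xrightarrow{\operatorname{res}}X^e_V\xrightarrow{\partial}X_{V+\sigma-1},\qquad \partial y=\pm\operatorname{tr}(w^{-1}y).$$
Let $\mathcal E_r(X)$ be its spectral sequence. As in any exact couple, $B_s=\operatorname{res}(\ker a^s)$ is the group of boundaries of $d_1,\dots,d_s$, and
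$$a^sX_\star/a^{s+1}X_\star\cong\operatorname{res}(X_\star)/B_s.\tag{2}$$

We use the Hu–Kriz computation [HK]; compare [KW, Theorem 3.1]. For $k\ge1$ and $2^k\le r<2^{k+1}$,
$$\mathcal E_r(M\mathbb R)=(MU_*/I_k)[u^{\pm2^{k-1}}].$$
The only nonzero differential in this range is given by
$$d_{2^{k+1}-1}\big(u^{2^{k-1}(2j+1)}\big)=v_ku^{2^kj}.\tag{3}$$
Also $a^{2^{k+1}-1}v_k=0$. Hence $a$ is nilpotent on $X_\star$ and on $R_\star$, and $\operatorname{res}(X_\star)=B_s$ for large $s$.

**Part (3).** We have $d_1y=\pm w^{-1}(y-\gamma y)$. So (H1) gives $\mathcal E_2(X)=T[u^{\pm1}]$.

Each element of $P=X_{*\rho}$ defines a map from a suspension of $M\mathbb R$ to $X$. This gives pairings $\mathcal E_r(M\mathbb R)\otimes P\to\mathcal E_r(X)$ that commute with differentials. We claim that
$$\mathcal E_r(X)=(T/I_kT)[u^{\pm2^{k-1}}]\qquad(2^k\le r<2^{k+1},\ 1\le k\le n),$$
with the pairing induced by $P\to T$.

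This holds for $r=2$. If it holds on a page, the pairing is onto by (H3), so the differential on that page is determined by (3). The element $v_k$ is injective on $T/I_kT$, by (H2) for $k<n$ and by invertibility for $k=n$. So the next page has the claimed form, and $\mathcal E_{2^{n+1}}(X)=0$.

Consequently the $u^t$-component of $B_s/B_1$ is $I_{\min(\nu(t)+1,k(s))}T$, and that of $\operatorname{res}(X_\star)/B_1$ is $I_{\nu(t)+1}T$. Now (2) proves part (3). The same formula holds for $R_\star$, with $T=L/2$.

**Part (1).** The image of $P\to M^\tau$ contains $\operatorname{res}\operatorname{tr}M=(1+\tau)M$. So this map is onto by (H3). Its kernel is $aX_{*\rho-1}$, and we show that $X_{*\rho-1}=0$.

The quotient $X_\star/aX_\star$ embeds in $X^e_\star$, so it vanishes in these degrees. The degree of $a^su^t$ is $s+4t$ modulo $\rho$. If $s+4t=-1$ and $s\ge1$, then
$$s=4|t|-1\ge2^{\nu(t)+2}-1.$$
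But a summand in part (3) requires $s<2^{\nu(t)+1}-1$. So every quotient of the finite $a$-adic filtration vanishes in degrees $*\rho-1$.

**Part (2).** Write $\tilde m\in P$ for the unique lift of $m\in M^\tau$. The lift of $m+\tau m$ is $\operatorname{tr}(m)$, which is killed by $a$. So multiplication defines a map
$$\phi\colon aR_\star\otimes_LT\to aX_\star .$$
Let $F^s$ be the image of $a^sR_\star\otimes_LT$ in the source. By part (3), the composite
$$(a^sR_\star/a^{s+1}R_\star)\otimes_LT\twoheadrightarrow F^s/F^{s+1}\to a^sX_\star/a^{s+1}X_\star$$
is a sum of the natural surjections $(I_jL/I_kL)\otimes_LT\to I_jT/I_kT$ with $1\le k<j\le n+1$. The kernel of such a map is $\operatorname{Tor}_1^{L/I_k}(L/I_j,T/I_kT)$. For $j\le n$ this vanishes by (H2) and the Koszul resolution. For $j=n+1$ we have $L/I_j=0$. Thus $\phi$ is an isomorphism on the quotients of finite filtrations, hence an isomorphism.

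By Frobenius reciprocity, $r\otimes m\mapsto r\tilde m$ and $\mathrm t(y)\mapsto\operatorname{tr}(y)$ define a map $\mu\colon\mathcal B(M)\to X_\star$. Modulo the images of $\mathrm t$ and $\operatorname{tr}$ it becomes
$$(R_\star/\operatorname{im}\operatorname{tr})\otimes_LT\to X_\star/\operatorname{im}\operatorname{tr}.$$
Since $\operatorname{im}\operatorname{tr}=\ker a$, this map is $\phi$. So $\mu$ is onto, and its kernel lies in $\mathrm t(\ker\operatorname{tr})$.

By exactness, $\ker\operatorname{tr}=w^{-1}\operatorname{res}(X_\star)$. Since $\mu$ is onto, $\operatorname{res}(X_\star)$ is spanned by elements $\operatorname{res}(r)m$ with $m\in M^\tau$ and elements $y+\gamma y$. In $\mathcal B(M)$,
$$\mathrm t(w^{-1}\operatorname{res}(r)m)=\operatorname{tr}(w^{-1}\operatorname{res}r)\otimes m=0,$$
$$\mathrm t(w^{-1}(y+\gamma y))=\mathrm t((1-\gamma)(w^{-1}y))=0.$$
Hence $\mu$ is injective. ∎

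We also need part (1) for towers. A tower $\{N_i\}$ of graded modules is *pro-zero* if for each $i$ some map $N_j\to N_i$ is zero.

**Lemma 2.1.** *Let $\{X_i\}$ be a tower of $n$-periodic modules. Put $M_i=\pi_{2*}X_i$ and $T_i=\hat H^0(M_i)$. Suppose that the towers*
$$\pi_{\rm odd}X_i,\quad \hat H^1(M_i),\quad \ker(v_k\mid T_i/I_kT_i)\ \ (1\le k<n),\quad \operatorname{coker}((X_i)_{*\rho}\to T_i)$$
*are pro-zero. Then $\{(X_i)_{*\rho}\}\to\{M_i^\tau\}$ has pro-zero kernel and cokernel.*

*Proof.* Pro-zero towers form a Serre subcategory of the category of towers of graded modules. The exact couples and pairings above are natural, so they pass to the quotient category. There (H1)–(H3) hold. The proofs of parts (3) and (1) use only kernels, images and cokernels on finitely many pages, together with the uniform relation $a^{2^{n+1}-1}=0$. They therefore apply unchanged in the quotient category. ∎

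## 3. A criterion in Morava K-theory

For $h\ge1$ let $E_h$ be the Lubin–Tate spectrum of a height $h$ formal group over $\mathbb F_2$, with the complex orientation underlying the Real orientation of [HS]. Thus
$$E_h^*=\Lambda[\beta^{\pm1}],\qquad\Lambda=\mathbb Z_2[[u_1,\dots,u_{h-1}]],$$
where $u_k$ is $v_k$ shifted to degree zero. Let $\mathfrak m\subset\Lambda$ be the maximal ideal. Then $K_h=E_h/\mathfrak m$ is 2-periodic Morava K-theory. Put $E_0=K_0=H\mathbb Q[\beta^{\pm1}]$. We use $\beta$ to shift even classes to degree zero.

Let $Z$ be a countable CW complex, the union of finite subcomplexes $Z_1\subset Z_2\subset\cdots$. Cohomology groups carry the inverse limit topology, which is profinite for $h\ge1$. The involution $1\otimes\tau$ on $E_h^*\otimes_{MU^*}MU^{2*}(Z_i)$ induces a natural continuous ring involution $\tau$ on $E_h^0(Z)$.

Suppose that $h\ge1$ and $K_h^1(Z)=0$. The Bockstein sequences and Nakayama's lemma for profinite modules show that $E_h^1(Z)=0$. They also show that $u_1,\dots,u_{h-1},2$ is regular on $E_h^0(Z)$, with quotient $K_h^0(Z)$. In particular $\tau$ acts on $K_h^0(Z)$.

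Call an element of $K_h^0(Z)$ *Real* if it lies in the closed span of the classes coming from $M\mathbb R^{*\rho}(Z)$. Real elements form a closed subring and are preserved by pullback.

**Definition.** $Z$ is *admissible* if:

* (a) for all $h\ge0$, $K_h^1(Z)=0$ and the classes from $MU^{2*}(Z)$ span a dense subspace of $K_h^0(Z)$;
* (b) for all $h\ge1$, every class in $\hat H(K_h^0(Z))$ has a Real representative.

**Theorem 3.1.** *If $Z$ is admissible and $\mathbb E$ is a Real theory, then $F(Z_+,\mathbb E)$ satisfies (H1)–(H3). If in addition $g$ is a self-map of $Z$ with $\tau=g^*$ on $E_n^0(Z)$, then $\tau=g^*$ on $E^*(Z)$.*

The proof uses (a) and (b) only for $h\le n$. It rests on two lemmas.

**Lemma 3.2.** *Let $N$ be a profinite $\Lambda[C_2]$-module on which $u_1,\dots,u_{h-1},2$ is regular. The following are equivalent:*

1. *$\hat H^0(N)\to\hat H(N/\mathfrak m)$ is onto;*
2. *$\hat H^1(N)=0$, and $u_1,\dots,u_{h-1}$ is regular on $\hat H^0(N)$.*

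*In that case $\hat H^0(N)/\mathfrak m=\hat H(N/\mathfrak m)$.*

*Proof.* Put $N_j=N/(u_1,\dots,u_j)$. Multiplication by 2 on $N_{h-1}$ gives an exact sequence
$$0\to\hat H^0(N_{h-1})\to\hat H(N/\mathfrak m)\to\hat H^1(N_{h-1})\to0.$$
So (1) is equivalent to $\hat H^1(N_{h-1})=0$.

Now use the long exact sequence for $u_j$ acting on $N_{j-1}$. It shows that $\hat H^1(N_j)=0$ exactly when $u_j$ is onto on $\hat H^1(N_{j-1})$ and injective on $\hat H^0(N_{j-1})$. By Nakayama's lemma, the first condition means $\hat H^1(N_{j-1})=0$. When it holds, $\hat H^0(N_j)=\hat H^0(N_{j-1})/u_j$. Induction on $j$ finishes the proof. ∎

We use Landweber's results on graded $MU_*MU$-comodules [La]. The finitely presented ones form an abelian category that contains $MU^*(W)$ for every finite complex $W$. Each has a finite filtration whose quotients are shifts of modules $MU_*/I_k$. Tensoring with a Landweber exact module is exact on them. By passage to filtered colimits, it is exact on their subquotient comodules too.

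For a tower $\mathbf N=\{N_i\}$ of such subquotients, put
$$\Phi_h(\mathbf N)=\lim_i\,E_h^*\otimes_{MU^*}N_i .$$
This functor is exact, because the terms are degreewise compact, or finite-dimensional if $h=0$.

**Lemma 3.3.** *Let $\mathbf N$ be a tower of quotients of finitely presented comodules. If $\Phi_h(\mathbf N)=0$ for $0\le h\le n$, then $\{v_n^{-1}N_i\}$ is pro-zero.*

*Proof.* First suppose that $N=N'/J$, with $N'$ finitely presented, and that $E_h^*\otimes N=0$. Since $E_h^*$ is Noetherian, there is a finitely generated subcomodule $J_0\subset J$ with $E_h^*\otimes(N'/J_0)=0$. Now $E_h^*/I_k\ne0$ for $k\le h$. So the Landweber filtration of $N'/J_0$ involves only $k>h$. Hence a power of $I_{h+1}$ kills $N$.

We show by induction on $h\le n+1$ that $\mathbf N$ is pro-isomorphic to a tower of the same kind in which each term is killed by a power of $I_h$. For $h=0$ there is nothing to prove.

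Suppose $\mathbf N$ has this property for some $h\le n$. Then the 2-periodic modules $E_h^*\otimes N_i$ have finite length in each degree. Their tower is Mittag-Leffler with zero limit, so it is pro-zero. Pass to a subtower in which its maps are zero, and replace $N_i$ by the image of $N_{i+1}\to N_i$. Now $E_h^*\otimes N_i=0$, and the first paragraph completes the induction.

The lemma follows because $v_n\in I_{n+1}$. ∎

**Proof of Theorem 3.1.**

*Step 1: five towers.* Put $M_i=MU^{2*}(Z_i)$ and $T_i=\hat H^0(M_i)$. Let $J_i\subset M_i$ be the image of $MU^{2*}(Z)$. Let $J_i'\subset T_i$ be the image of $M\mathbb R^{*\rho}(Z)$.

The Real Thom isomorphism gives $M\mathbb R\wedge M\mathbb R\simeq M\mathbb R[b_1,b_2,\dots]$ with $|b_j|=j\rho$ [HK]. So the Landweber–Novikov operations lift to $M\mathbb R$. Therefore $\tau$ is a comodule map, and $J_i$ and $J_i'$ are subcomodules. Since $v_k$ is invariant modulo $I_k$, the following are towers of the kind allowed in Lemma 3.3:
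$$MU^{\rm odd}(Z_i),\quad M_i/J_i,\quad\hat H^1(M_i),\quad T_i/J_i',\quad\ker(v_k\mid T_i/I_kT_i)\ \ (k\ge1).\tag{4}$$

*Step 2: $\Phi_h$ kills each tower in (4).* For the first tower this says $E_h^1(Z)=0$. For the second, $\Phi_h(\{J_i\})$ is a closed submodule of $E_h^{2*}(Z)$ containing all classes from $MU$. By (a) and Nakayama's lemma it is everything.

The last three towers are killed by 2, so for them we may assume $h\ge1$. Real elements lift to invariants of $E_h^0(Z)$, by compactness. So (b) gives condition (1) of Lemma 3.2 for $N=E_h^0(Z)$. That lemma and the exactness of $\Phi_h$ handle the third tower. Its last assertion, together with (b) and Nakayama's lemma, handles the fourth.

For the fifth tower with $k<h$, use the regularity in Lemma 3.2. For $k=h$, the element $v_h$ is a unit. For $k>h$, the ideal $I_kE_h^*$ is the unit ideal.

By Lemma 3.3, all the towers (4) become pro-zero after tensoring with $E^*$.

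*Step 3: passage to the limit.* By Landweber exactness,
$$\mathbf M:=\{E^{2*}(Z_i)\}=\{E^*\otimes M_i\},\qquad \mathbf T:=\hat H^0(\mathbf M)=\{E^*\otimes T_i\}.$$
Here $\tau=1\otimes\tau$, because $\tau$ fixes $E^*$. These towers are pro-isomorphic to $\{E^*\otimes J_i\}$ and $\{E^*\otimes J_i'\}$, whose maps are onto. So $\lim^1$ vanishes on $\mathbf M$, on $\mathbf T$, and on all their quotients. The Milnor sequence now shows that $M=E^*(Z)$ is even and equals $\lim\mathbf M$.

The towers $(1\pm\tau)\mathbf M$ are quotients of $\mathbf M$. The towers $\ker(1\mp\tau)$ contain them, with quotients $\mathbf T$ and the pro-zero tower $\hat H^1(\mathbf M)$ respectively. So $\lim^1$ vanishes on all four. Therefore
$$\hat H^1(M)=0,\qquad T:=\hat H^0(M)=\lim\mathbf T.$$
This proves (H1).

The sequences
$$0\to\mathbf T/I_k\xrightarrow{v_k}\mathbf T/I_k\to\mathbf T/I_{k+1}\to0$$
are exact modulo pro-zero towers, and their terms have no $\lim^1$. Their limits are therefore exact. By induction on $k$, we get that $T/I_kT=\lim\mathbf T/I_k$ and that $v_k$ is injective on it. This proves (H2).

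Since $\mathbb E^{*\rho}\to E^{2*}$ is onto, the image of $\mathbb E^{*\rho}(Z_i)$ in $E^*\otimes T_i$ contains $E^*\otimes J_i'$. So Lemma 2.1 applies to the tower $F(Z_{i+},\mathbb E)$ and gives $\lim\mathbb E^{*\rho}(Z_i)=M^\tau$. By the Milnor sequence, $\mathbb E^{*\rho}(Z)$ maps onto this limit. This proves (H3).

*Step 4: the involution.* Let $C_i\subset M_i$ be the image of $(\tau-g^*)MU^{2*}(Z)$. It is a subcomodule, and $E_n^*\otimes C_i=0$ by hypothesis and exactness. The first paragraph of the proof of Lemma 3.3, applied to its finitely generated subcomodules, gives $v_n^{-1}C_i=0$.

So $\tau$ and $g^*$ agree on the image of $E^*\otimes MU^{2*}(Z)$. This image is dense in $M=\lim E^*\otimes J_i$, and both maps are continuous. ∎

**Lemma 3.4.**

1. *If $Z$ satisfies (a), then for $h\ge1$ and $z\in K_h^0(Z)$, the class of the norm $z\,\tau(z)$ in $\hat H(K_h^0(Z))$ has a Real representative.*
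2. *A product of two admissible spaces is admissible.*

*Proof.* (1) The map $z\mapsto[z\,\tau(z)]$ is additive and continuous. So we may assume that $z$ comes from $MU^{2k}(Z)$. Since $M\mathbb R$ is a commutative $C_2$-ring spectrum, it receives a multiplication map from the norm $N_e^{C_2}MU$ [HHR]. The equivariant composite
$$Z_+\xrightarrow{\Delta}Z_+\wedge Z_+\xrightarrow{z\wedge z}\Sigma^{2k\rho}N_e^{C_2}MU\to\Sigma^{2k\rho}M\mathbb R$$
has underlying class $\pm z\,\tau(z)$.

(2) Condition (a) follows from the Künneth isomorphism. Every profinite $\mathbb F_2[C_2]$-module is a product of trivial and free modules. Hence $\hat H$ commutes with completed tensor products. Products of Real elements are Real, so (b) follows. ∎

## 4. Eilenberg–MacLane spaces

### The inversion of a formal group

Let $F$ be a commutative $d$-dimensional formal group law over $\Lambda$ of finite height $e$. This means that $\mathbb F_2[[x]]/([2](x))$ has dimension $2^e$, where $x=(x_1,\dots,x_d)$. Put
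$$A=\Lambda[[x]],\qquad A_q=A/([2^q](x)),\qquad\tau(x)=[-1](x),\qquad\bar\Lambda=\Lambda/2 .$$

**Proposition 4.1.**

1. *There are power series $V_i$ over $\bar\Lambda$ with $[2]_i(x)\equiv V_i(x_1^2,\dots,x_d^2)$ modulo 2. With $p_i=x_i\tau(x_i)$,*
$$\hat H^1(A)=0,\qquad\hat H^0(A)=\bar\Lambda[[p_1,\dots,p_d]]/(V_1(p),\dots,V_d(p)).$$
*The latter is free of rank $2^{e-d}$ over $\bar\Lambda$.*
2. *For finite $q\ge1$ we have $\hat H^1(A_q)=0$. The module $\hat H^0(A_q)$ is free over $\hat H^0(A)$ on the square-free monomials in $z_i=[2^{q-1}]_i(x)$. So it is free of rank $2^e$ over $\bar\Lambda$.*

Thus $\hat H^0(A)$ is the ring of functions on the kernel of the Verschiebung.

*Proof.* (1) Let $C_2$ act on $D=\Lambda[[x,y]]$ by exchanging $x$ and $y$. It permutes the monomials. So $\hat H^1(D)=0$ and $\hat H^0(D)=\bar\Lambda[[p]]$, where $p_i=x_iy_i$.

The coordinates $s_i=F_i(x,y)$ of the formal sum are invariant. Since $(x,s)$ is a coordinate system, $s_1,\dots,s_d$ is regular on $D$. Moreover $D/(s)=A$ equivariantly.

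Let $V_i(p)$ be the class of $s_i$ in $\hat H^0(D)$. Setting $y=x$ and reducing modulo 2 kills $(1+\tau)D$. Hence $[2]_i(x)\equiv V_i(x_1^2,\dots,x_d^2)$.

The ring $\mathbb F_2[[x]]$ is free of rank $2^d$ over $\mathbb F_2[[x_1^2,\dots,x_d^2]]$. So $\mathbb F_2[[p]]/(V)$ has dimension $2^{e-d}$. Thus $V_1,\dots,V_d,u_1,\dots,u_{h-1}$ is a system of parameters in the regular local ring $\bar\Lambda[[p]]$, hence a regular sequence. In particular $\bar\Lambda[[p]]/(V)$ is free of rank $2^{e-d}$ over $\bar\Lambda$.

Put $D_i=D/(s_1,\dots,s_i)$. The long exact sequences for multiplication by $s_i$ on $D_{i-1}$ give, inductively,
$$\hat H^1(D_i)=0,\qquad\hat H^0(D_i)=\bar\Lambda[[p]]/(V_1,\dots,V_i).$$
Take $i=d$.

(2) Put $f_i=z_i-\tau z_i\in A$. The equations $f_i=0$ say that $[2^{q-1}](x)=[-2^{q-1}](x)$. So $A/(f)=A_q$. This ring is finite over $\Lambda$, so $f_1,\dots,f_d$ is part of a system of parameters of $A$ and is regular.

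Put $A^{(i)}=A/(f_1,\dots,f_i)$. Since $\tau f_i=-f_i$, there is an equivariant exact sequence
$$0\to A^{(i-1)}\otimes\mathrm{sign}\xrightarrow{f_i}A^{(i-1)}\to A^{(i)}\to0 .$$
Twisting by the sign exchanges $\hat H^0$ and $\hat H^1$. So if $\hat H^1(A^{(i-1)})=0$, then $\hat H^1(A^{(i)})=0$, and the sequence
$$0\to\hat H^0(A^{(i-1)})\to\hat H^0(A^{(i)})\xrightarrow{\partial}\hat H^0(A^{(i-1)})\to0$$
is exact. Here $\partial[b]=[(b-\tau b)/f_i]$. This map is $\hat H^0(A^{(i-1)})$-linear and sends $z_i$ to 1. So the middle term is free on $1,z_i$. Induction on $i$ proves (2). ∎

### Topological input

We use the following known results, for all $h\ge1$.

**(F1)** [RW; HL, §§2–3]. The spaces $K(\mathbb Z/2^q,m)$, for $q\le\infty$, have even Morava K-theory. They are $K_h$-acyclic if $m>h$. For $1\le m\le h$, $\operatorname{Spf}E_h^0K(\mathbb Z/2^\infty,m)$ is a smooth formal group of dimension $\binom{h-1}{m-1}$ and height $\binom hm$. Its $2^q$-torsion subgroup is $\operatorname{Spf}E_h^0K(\mathbb Z/2^q,m)$.

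**(F2)** [KLW1, Theorem 2.6 and §5]. Let $Y_m$ be the space of index $(2^m-1)\rho$ in the spectrum $BP\mathbb R\langle m-1\rangle$. The spaces of index $\rho$, $2\rho$, $3\rho$ in $BP\mathbb R\langle1\rangle$ are $BU$, $BSU$, $BU\langle6\rangle$ with their conjugation actions. Each of these $C_2$-spaces $Y$ has even, torsion-free homology of finite type, and $M\mathbb R^{*\rho}(Y)\to MU^{2*}(Y)$ is an isomorphism.

**(F3)** [KLW1, §5.1; RWY, Proposition 1.16]. Let $C_2$ act on $K(\mathbb Z_{(2)},m+1)$ by $(-1)^m$. There is an equivariant map $\delta\colon K(\mathbb Z_{(2)},m+1)\to Y_m$ that is onto in $K_h$-cohomology.

The Bockstein $K(\mathbb Z/2^\infty,m)\to K(\mathbb Z,m+1)$ is a mod 2 homology equivalence. So by (F1) and (F3), the composites
$$\delta_q\colon K(\mathbb Z/2^q,m)\to Y_m\qquad(q\le\infty)$$
are onto in $K_h$-cohomology. They are equivariant for the action of $(-1)^m$ on the source.

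**Proposition 4.2.** *For $m\ge1$ and $1\le q\le\infty$, the space $Z=K(\mathbb Z/2^q,m)$ is admissible. On $E_h^0(Z)$, the involution $\tau$ is induced by $(-1)^m$.*

*Proof.* The space $Z$ is rationally trivial, so (a) holds for $h=0$. The space $Y_m$ satisfies (a), because its Atiyah–Hirzebruch spectral sequences collapse. Surjectivity of $\delta_q^*$ then gives (a) for $Z$ when $h\ge1$.

By Nakayama's lemma, the classes pulled back from $MU^{2*}(Y_m)$ topologically generate $E_h^0(Z)$. By (F2), they lift to equivariant classes for the action of $(-1)^m$ on $Z$. So $\tau$ agrees on them with the map induced by $(-1)^m$. This proves the assertion about $\tau$.

If $m$ is even or $q=1$, this action on $Z$ is trivial. Then every element of $K_h^0(Z)$ is Real, and (b) holds. Condition (b) is also clear when $m>h$.

Let $m\le h$ be odd. By (F1), Proposition 4.1 and Lemma 3.2, the ring $\hat H(K_h^0(Z))$ is generated by the $p_i$ and, if $q$ is finite, the $z_i$. The $p_i$ have Real representatives by Lemma 3.4. The $z_i$ are pulled back from $K(\mathbb Z/2,m)$, so they are Real. ∎

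## 5. Classifying spaces

Fix $h\ge1$. For a connected infinite loop space $Z$ with even Morava K-theory, put $G(Z)=\operatorname{Spf}K_h^0(Z)$. This is a connected commutative formal group over $\mathbb F_2$, not necessarily smooth or finite-dimensional. Such groups form an abelian category. Exactness in it is exactness of the dual Hopf algebras, here the $K_h$-homology. A monomorphism induces a surjection on functions.

Write $c$ for the conjugation of $BU$, $BSU$ and $BU\langle6\rangle$. We use the following results of [KLaW], as recorded and extended in [KLW1, §§5.2–5.3].

**(F4)** Complexification gives maps
$$BO\to BU,\quad BSO\to BSU,\quad BSpin\to BSU,\quad \widetilde{BSpin}\to BU\langle6\rangle,$$
which are equivariant for the trivial action on the source and conjugation on the target. The last map covers the third. These four maps, and $BO\langle8\rangle\to\widetilde{BSpin}$, induce monomorphisms on $G(-)$. The groups $G(BSO)$ and $G(\widetilde{BSpin})$ are the kernels of $1-c$ on $G(BSU)$ and $G(BU\langle6\rangle)$.

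**(F5)** The following sequences are exact:
$$0\to G(K(\mathbb Z,3))\to G(BU\langle6\rangle)\to G(BSU)\to0,$$
$$0\to G(BSpin)\to G(BSO)\to G(K(\mathbb Z/2,2))\to0.$$

**Proposition 5.1.** *The spaces $BO$, $BSO$, $BSpin$, $\widetilde{BSpin}$ and $BO\langle8\rangle$ are admissible, and $\tau=1$ on their $E_h$-cohomology.*

*Proof.* By (F4), each maps equivariantly to a space $Y$ of (F2) by a map that is onto in $K_h$-cohomology for $h\ge1$. This also holds for $h=0$, because the rational cohomology is generated by Pontryagin classes. So (a) holds and every element is Real. By Nakayama's lemma, invariant classes topologically generate $E_h^0$. ∎

For the unitary spaces, (a) holds because their homology is even, torsion-free and of finite type. Their $MU$-classes lift to equivariant classes for the conjugation action, by (F2) and restriction from $BU$ to $BU(k)$. So $\tau$ is induced by conjugation. It remains to prove (b).

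Write $K_h^0(\mathbb{CP}^\infty)=\mathbb F_2[[x]]$, $\bar x=[-1](x)$ and $p=x\bar x$. For any $\mathbb F_2$-algebra $Q$ we have $Q[[x]]=Q[[p]]\oplus xQ[[p]]$. Since the height is finite, $x-\bar x$ is a unit times a power of $x$. Therefore
$$Q[[x]]^\tau=Q[[p]].\tag{5}$$

**Proposition 5.2.** *$BU(k)$ is admissible.*

*Proof.* Put $A=\mathbb F_2[[x]]$ and $\Gamma^k(A)=(A^{\hat\otimes k})^{\Sigma_k}=K_h^0(BU(k))$. Choose a topological basis $\mathcal S$ of $A$ that is permuted by $\tau$. Then $\Gamma^k(A)$ has a topological basis of monomial symmetric tensors $m_\mu$, indexed by multisets $\mu$ of size $k$ in $\mathcal S$. The $m_\mu$ with $\tau\mu=\mu$ give a topological basis of $\hat H(\Gamma^kA)$.

The orbit sums form a topological basis of $A^\tau$ indexed by $\mathcal S/\tau$. For invariant $\mu$, let $\bar\mu$ be its image in $\mathcal S/\tau$. The element $m_{\bar\mu}\in\Gamma^k(A^\tau)$ is the sum of the $m_{\mu'}$ over all multisets $\mu'$ with image $\bar\mu$. The only invariant one among these is $\mu$. Hence $\Gamma^k(A^\tau)\to\hat H(\Gamma^kA)$ is onto.

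By (5), $\Gamma^k(A^\tau)=\mathbb F_2[[P_1,\dots,P_k]]$, where $P_i$ is the $i$th elementary symmetric function of the $x_j\bar x_j$. Let $\xi$ be the universal bundle. The Chern classes of $\xi\oplus\bar\xi$ are pulled back from $BO$, so they are Real. They are the coefficients of
$$\prod_j\big(1+t(x_j+\bar x_j)+t^2x_j\bar x_j\big),$$
so they lie in $\Gamma^k(A^\tau)$. Since $x+\bar x$ has order at least 2, the class $c_{2i}(\xi\oplus\bar\xi)$ equals $P_i$ plus terms of higher degree in the $x_j$. These classes therefore topologically generate $\Gamma^k(A^\tau)$, which proves (b). ∎

For the connective covers we need a general fact about formal groups.

**Lemma 5.3.** *Let $G=\operatorname{Spf}A$ be a connected commutative formal group over $\mathbb F_2$ with an involution $\tau$. Put $S=(1-\tau)G$ and $B=\mathcal O(G/S)\subset A$. Then $\hat H(A)$ is topologically generated over $B$ by the norms $z\,\tau(z)$.*

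*Proof.* Epimorphisms of formal groups are topologically flat [Ga, §2.4], and the rings here are local. So $A$ is topologically free over $B$. Through $1-\tau\colon G\to S$, it is also topologically free over $C=\mathcal O(S)$.

Let $W=G\times_{G/S}G$, with the involution exchanging the factors. Its ring is $D=A\hat\otimes_BA$. A basis of $A$ over $B$ shows that $\hat H(D)$ is topologically generated over $B$ by elements $z\otimes z$. The map
$$j\colon G\to W,\qquad g\mapsto(g,\tau g),$$
is equivariant, and $j^*(z\otimes z)=z\,\tau(z)$. So it suffices to show that $j^*$ is onto on $\hat H$.

The map $W\to S$, $(g,g')\mapsto g'-\tau g$, is invariant under the exchange, because $\tau=-1$ on $S$. Form $W'=W\times_SG$ along $1-\tau$, with trivial action on the last factor. By freeness over $C$,
$$\hat H(\mathcal O(W'))=\hat H(D)\hat\otimes_CA .$$
The map
$$G\times G\to W',\qquad(g,t)\mapsto\big((g+t,\tau g+t),\,t\big),$$
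is an isomorphism, equivariant for $\tau\times1$ on the source. So the inclusion $G\to W'$ at $t=0$ has an equivariant retraction. It therefore induces a surjection $\hat H(D)\hat\otimes_CA\to\hat H(A)$. This surjection is $j^*$ on the first factor and the augmentation on the second. Hence $j^*$ is onto. ∎

**Proposition 5.4.** *$BU$, $BSU$ and $BU\langle6\rangle$ are admissible.*

*Proof.* In the category of formal groups, write
$$\mathcal H^0(Z)=\ker(1-c)/\operatorname{im}(1+c),\qquad\mathcal H^1(Z)=\ker(1+c)/\operatorname{im}(1-c)$$
for the Tate cohomology of $G(Z)$. It suffices to prove that $\mathcal H^1(Z)=0$ for the three spaces.

Indeed, in that case $1+c$ embeds $G/S$ in $G$. So the ring $B$ of Lemma 5.3 is the image of $(1+c)^*$. Now $Z$ is the infinite loop space of a $C_2$-spectrum. The transfer of its identity is an equivariant map from $Z$ with trivial action to $Z$ with conjugation, and its underlying map is $1+c$. By (F2), $B$ consists of Real elements. Lemmas 5.3 and 3.4 then give (b).

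*The case $BU$.* The homology Hopf algebra is $\mathbb F_2[b_1,b_2,\dots]$. It represents the multiplicative group of series $f=1+\sum b_ix^i$, and $c$ acts by $f(x)\mapsto f(\bar x)$. By (5), the Hopf algebra cokernel of $1-c$ is $\mathbb F_2[q_1,q_2,\dots]$, which represents the series $1+\sum q_ip^i$.

We must show that the map from this cokernel to $\mathbb F_2[b_1,b_2,\dots]$ induced by $1+c$ is injective. It is determined by
$$1+\sum q_ip^i=f(x)f(\bar x).$$
Give $b_i$ weight $i$. Comparing coefficients of $x^{2i}$ shows inductively that $q_i$ maps to $b_i^2$ plus terms of lower weight. These elements are algebraically independent. So $\mathcal H^1(BU)=0$.

*The case $BSU$.* The determinant gives an exact sequence
$$0\to G(BSU)\to G(BU)\to G(\mathbb{CP}^\infty)\to0.$$
On the last group $c=-1$, so its fixed subgroup is $G(\mathbb{RP}^\infty)$. The determinant $BO\to\mathbb{RP}^\infty$ has a section, so $\mathcal H^0(BU)\to\mathcal H^0(\mathbb{CP}^\infty)$ is onto. Hence $\mathcal H^1(BSU)$ embeds in $\mathcal H^1(BU)=0$.

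*The case $BU\langle6\rangle$.* Use the first sequence of (F5). Equivariantly, its fibre is the Eilenberg–MacLane space of index $2\rho-1=1+2\sigma$, so $c=1$ there. Thus $\mathcal H^1(K(\mathbb Z,3))$ is the 2-torsion subgroup of $G(K(\mathbb Z,3))$. By (F1) it has order $2^{\binom h2}$. Since $\mathcal H^1(BSU)=0$, it suffices to show that the connecting map
$$G(BSO)=G(BSU)^c\to\mathcal H^1(K(\mathbb Z,3))$$
is onto.

Its kernel is the image of $G(BU\langle6\rangle)^c=G(\widetilde{BSpin})$, which lies in $G(BSpin)$. So its image has $G(BSO)/G(BSpin)=G(K(\mathbb Z/2,2))$ as a quotient. That group also has order $2^{\binom h2}$. Hence the connecting map is onto. ∎

## 6. Proofs of Theorems B and C

**Proof of Theorem B.** Note that $K(\mathbb Z,2)=BU(1)$. Replace each factor $K(\mathbb Z,m+1)$ with $m\ge2$ by $K(\mathbb Z/2^\infty,m)$. The Bockstein is a mod 2 homology equivalence compatible with $g$. So when $\mathbb E$ is 2-complete, this replacement does not change $F(Z_+,\mathbb E)$.

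The resulting product is admissible, by Propositions 4.2, 5.1, 5.2 and 5.4 and Lemma 3.4. We have $\tau=g^*$ on the $E_n$-cohomology of each factor. External products topologically generate the $E_n$-cohomology of the product, so $\tau=g^*$ there too. Now apply Theorem 3.1 and Theorem A. ∎

**Proof of Theorem C.** Let $N=E_n^0(Z)$ for either space $Z$. It is topologically free over $\Lambda$. By (F1) and Propositions 4.1 and 4.2, $\hat H^1(N)=0$ and $\hat H^0(N)$ is free over $\Lambda/2$. Its rank $r$ is $2^e$ for the first space. For the second it is
$$2^{\binom nm-\binom{n-1}{m-1}}=2^{\binom{n-1}m}.$$

Lift a basis to $N^\tau$. By Lemma 3.2, these elements give a basis of $\hat H(N/\mathfrak m)$. So $N/\mathfrak m$ is the direct sum of their span and a module $\prod_J\mathbb F_2[C_2]$. Lift the generators of the latter too. Nakayama's lemma and topological freeness give
$$N\cong\Lambda^r\oplus\prod_J\Lambda[C_2].$$
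For the first space $N$ has rank $2^{qe}$, so $|J|=(2^{qe}-2^e)/2$. For the second space $J$ is countably infinite.

The functor $\mathcal B$ is additive, and $\mathcal B(E_n^*)=E_n^\star$ by Theorem A. For a module of the form $M_0\oplus\tau M_0$, the first two relations show that $\mathrm t$ maps $M_0[w^{\pm1}]$ onto $\mathcal B(M_0\oplus\tau M_0)$. This map is injective, because its composite with restriction is $1+\gamma$. Apply Theorem B and take integer degrees. ∎
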